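# Functional central limit theorems for persistent Betti numbers across the percolation threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Functional central limit theorems for the persistent Betti numbers of random Čech and Vietoris–Rips filtrations have been known only after discarding spatially large features or confining the points to a cylinder. We remove both restrictions, for Poisson and binomial samples. We prove the full two-parameter theorem in the plane, and in every dimension and degree for a class of non-flat densities that includes the Gaussians. For Betti curves of an arbitrary bounded density, we prove the theorem wherever the limiting curve is differentiable, and show that for Poisson samples this condition is necessary. It always holds for Čech complexes in $\mathbb R^3$.

## 1. The problem and the results

Fix $d\ge2$, a degree $k\ge0$, a coefficient field, and $T\geq 1$. For a finite nonempty $\sigma\subset\mathbb R^d$, let $t(\sigma)$ be the radius of its smallest enclosing ball (Čech case) or half its diameter (Rips case). For finite $X$, put $K_t(X)=\{\sigma\subset X:t(\sigma)\le t\}$. The persistent Betti number is
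$$\beta^u(X)=\operatorname{rank}\big(H_k(K_r(X))\to H_k(K_s(X))\big),\qquad u=(r,s)\in\Delta=\{0\le r\le s\le T\}.$$
We abbreviate $u=(t,t)$ to $t$. The function $t\mapsto\beta^t$ is the *Betti curve*.

Let $Y,Y_1,Y_2,\dots$ be i.i.d. with a bounded density $f$. Let $\mathcal X_n=\{n^{1/d}Y_i:i\le\nu\}$, where either $\nu=n$ (binomial input) or $\nu$ is an independent Poisson($n$) variable (Poisson input). For $f$ uniform on the unit cube, Poisson input is a stationary Poisson process in a window of volume $n$. Set
$$Z_n(u)=n^{-1/2}\big(\beta^u(\mathcal X_n)-\mathbb E\beta^u(\mathcal X_n)\big).$$
We say that *the FCLT holds on* a compact $S\subset\Delta$ if $Z_n$ converges weakly in $\ell^\infty(S)$ to a centred Gaussian process with continuous paths. Such a theorem is what Kolmogorov–Smirnov tests and simultaneous confidence bands for one large point cloud require.

### Previous results

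Yogeshwaran, Subag and Adler [YSA] proved asymptotic normality of a single Betti number. Hiraoka, Shirai and Trinh [HST] did so for a single persistent Betti number. Extensions are due to Trinh [Tr], Owada and Thomas [OT], and recently Tada [Ta]. Krebs and Polonik [KP] treat finite-dimensional distributions for bounded densities on a cube.

The best functional results are the following.

* Biscio, Chenavier, Hirsch and Svane [BCHS] work in the plane and count only features of spatial diameter at most a fixed $M$. They also allow certain non-Poisson processes.
* Krebs and Hirsch [KH] count all features, but in windows $[-n/2,n/2]\times A$ with fixed cross-section $A$.

Both papers identify long-range dependence near the percolation threshold as the obstacle. The analogous theorem for Gaussian fields [HL] also carries a percolation assumption. To our knowledge, tightness of $Z_n$ on $\Delta$ was open even for the stationary Poisson process in the plane.

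### New results

Let $\mu$ be the law of $f(Y)$, and let $\omega(\delta)=\sup_{|z|\le\delta}\|f(\cdot+z)-f\|_1$. We use two conditions, each for some $C,\alpha>0$.

* **(H1)** $\omega(\delta)\le C\delta^\alpha$.
* **(H2)** $\mu(I)\le C|I|^\alpha$ for every interval $I$.

Condition (H1) holds for every density of bounded variation, including uniform densities on convex bodies. Both conditions hold for nondegenerate Gaussians, and for nonconstant affine densities on convex bodies.

Unless stated otherwise, the theorems cover both inputs and both complexes.

**Theorem 1.** Assume (H1).

(a) The FCLT holds on $\Delta$ if $k=0$, if $(d,k)=(2,1)$, or if the complex is Čech and $k=d-1$.

(b) Under (H2), the FCLT holds on $\Delta$ for all $d$ and $k$.

(c) For all $d,k$ and $\varepsilon>0$, the FCLT holds on some compact $S\subset\Delta$ with $\operatorname{area}(\Delta\setminus S)<\varepsilon$.

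**Theorem 2.** Let $f$ be any bounded density, and let $d,k$ be arbitrary.

(a) $\sup_n\mathbb E\sup_{t\le T}|Z_n(t)|<\infty$.

(b) The limit $\bar\beta(t)=\lim_n n^{-1}\mathbb E\beta^t(\mathcal X_n)$ exists, and the set $\mathcal E$ of $t>0$ at which it is not differentiable is at most countable. The FCLT for the Betti curve holds on every compact subset of $[0,T]\setminus\mathcal E$. For Poisson input, it fails on every interval with a point of $\mathcal E$ in its interior.

(c) The set $\mathcal E$ is empty in each of these cases: $\mu$ has no atoms; $d=2$; $k=0$; the complex is Čech and either $k=d-1$ or $d=3$.

Theorem 1(a) settles the planar problem, in which the degrees considered are $k\le d-1$. For the uniform density and the pairs $(d,k)$ not listed there, we do not prove the two-parameter FCLT on all of $\Delta$.

Theorem 1 of [KP] asserts strong stabilization at every intensity for $k\le d-1$. This would give $\mathcal E=\emptyset$ for all such $k$. We have not verified that theorem and do not use it.

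### Method

Wu, Kim and Rinaldo [WKR] control the persistent Betti numbers of $n$ *independent* diagrams in supremum norm by viewing them as an empirical process. They combine an envelope bound, a variance bound coming from an intensity, and polynomial discrimination.

We apply this idea to a *single* diagram, with the leave-one-out differences in place of the independent diagrams. An adaptation of an inequality of Ivanisvili, van Handel and Volberg [IHV] lets us symmetrize these dependent differences. To bound variances, we compare free and wired boundary conditions, in the spirit of Aizenman, Kesten and Newman [AKN]. No bound on cluster sizes is needed.

### Conventions

Write $B_R=[-R,R]^d$ and $X^x=(X\setminus\{x\})-x$. Let $\mathcal P_\lambda$ be the stationary Poisson process of intensity $\lambda$. Fix any $\Lambda\ge2\|f\|_\infty$. Constants $C,c>0$ may depend on $d,k,T,f,\Lambda$, but not on $n$, $R$, $u$ or $\lambda\le\Lambda$. Distances in $\Delta$ are in the maximum norm. Probability spaces are complete, so the suprema below are measurable.

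We use three standard facts (see [LP] for the Poisson versions):
$$\tfrac1n\mathbb E\sum_{x\in\mathcal X_n}F(x,\mathcal X_n\setminus x)=\mathbb EF(n^{1/d}Y,\mathcal X_n'),\tag{1}$$
$$\operatorname{Var}F(\mathcal X_n)\le\mathbb E\sum_{x\in\mathcal X_n}\big(F(\mathcal X_n)-F(\mathcal X_n\setminus x)\big)^2,\tag{2}$$
$$\frac{d}{d\lambda}\mathbb EF(\mathcal P_\lambda\cap B)=\int_B\mathbb E\big[F((\mathcal P_\lambda\cap B)\cup x)-F(\mathcal P_\lambda\cap B)\big]dx.\tag{3}$$
In (1), $\mathcal X_n'$ is independent of $Y$. It consists of $n-1$ sample points for binomial input, and is a copy of $\mathcal X_n$ for Poisson input. Inequality (2) is the Efron–Stein or Poincaré inequality. In (3), $B$ is bounded and $F$ grows at most exponentially in the number of points.

Since $f$ is bounded, the number of points of $\mathcal X_n'$ in any cube of side $R\ge1$ has $p$-th moment at most $C_pR^{dp}$.

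## 2. Free and wired add-one costs

Let $\mathcal C$ be the vector space with basis all finite nonempty subsets of $\mathbb R^d$, oriented lexicographically. Let $\partial$ be the boundary map, which vanishes on vertices. For subspaces $W,V$, write $\dim(W\bmod V)$ for the dimension of the image of $W$ in $\mathcal C/V$. This is nonincreasing in $V$.

For $u=(r,s)$ define
$$V_1=C_k(K_r(X))+\partial C_{k+1}(K_s(X)),\quad V_2=\partial C_{k+1}(K_s(X)),\quad V_3=\partial C_k(K_r(X)),$$
and $\rho_i=\dim V_i$. The $k$-cycles of $K_r$ have dimension $\dim C_k(K_r)-\rho_3$. Those that bound in $K_s$ form $C_k(K_r)\cap V_2$, which has dimension $\dim C_k(K_r)+\rho_2-\rho_1$. Hence
$$\beta^u=\rho_1-\rho_2-\rho_3.\tag{4}$$

We omit the index $i$ in statements valid for all three spaces, and often omit $u$. Each $V(X)$ is spanned by vectors $v_\sigma\in\{\sigma,\partial\sigma\}$, one for each simplex $\sigma$ occurring in its definition. Call these simplices *active*. They have diameter at most $\ell=2T$.

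For $0\notin X$, let $W$ be the span of the $v_\sigma$ with $\sigma\subset X\cup\{0\}$ active and $0\in\sigma$. There are at most
$$N(X)=(1+|X\cap B_\ell|)^{k+1}$$
such simplices. The add-one cost therefore satisfies
$$D(u,X):=\rho(u,X\cup\{0\})-\rho(u,X)=\dim(W\bmod V(X))\in[0,N(X)].$$

**Lemma 3.** The function $t\mapsto D(t,X)$ has total variation at most $2N(X)$ on $[0,T]$.

*Proof.* List the simplices containing $0$ that are active at time $T$ as $\sigma_1,\sigma_2,\dots$. Then $D(t,X)$ counts the indices $j$ satisfying two conditions: $\sigma_j$ is active at $t$, and
$$v_{\sigma_j}\notin V(t,X)+\operatorname{span}\{v_{\sigma_i}:i<j,\ \sigma_i\text{ active at }t\}.$$
The first condition is increasing in $t$ and the second is decreasing. So each $j$ contributes the indicator of an interval. ∎

For an axis-parallel cube $B$, let $B^\circ=\{x:x+B_\ell\subset B\}$. Let $O_B\subset\mathcal C$ be spanned by all simplices disjoint from $B^\circ$. An active simplex not contained in $B$ is disjoint from $B^\circ$. Thus, for cubes $B\subset B'$,
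$$V(X\cap B)\subset V(X\cap B')\subset V(X)\subset V(X\cap B')+O_{B'}\subset V(X\cap B)+O_B.\tag{5}$$

For $R\ge R_0:=4\ell+8$, define the *free* and *wired* costs
$$D_R^+=\dim\big(W\bmod V(X\cap B_R)\big),\qquad D_R^-=\dim\big(W\bmod (V(X\cap B_R)+O_{B_R})\big).$$
They depend only on $X\cap B_R$. By (5), $D_R^+$ is nonincreasing in $R$, $D_R^-$ is nondecreasing in $R$, and
$$0\le D_R^-\le D\le D_R^+\le N.\tag{6}$$

Define the *gap* and its mean by
$$\Gamma_R(u,X)=\sum_{i=1}^3(D^+_{i,R}-D^-_{i,R}),\qquad\gamma_R(u)=\int\mathbb E\Gamma_R(u,\mathcal P_\lambda)\,\mu(d\lambda).$$
If $u=0$ or $X\cap B_\ell=\emptyset$, then $W$ is zero or is spanned by the vertex $0$, and so $\Gamma_R=0$. In particular,
$$\mathbb E\Gamma_R(u,\mathcal P_\lambda)\le C\lambda.\tag{7}$$

Let $\mathcal T(u,\delta,R)$ be the event that some $\sigma\subset(X\cap B_R)\cup\{0\}$ with $2\le|\sigma|\le k+2$ has $t(\sigma)\le T$ and $t(\sigma)$ within $\delta$ of $r$ or $s$. Off this event, $D_R^\pm(v,X)=D_R^\pm(u,X)$ whenever $|v-u|\le\delta$.

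By the Mecke formula and scaling, the expected number of $j$-simplices of $K_t(\mathcal P_\lambda\cup\{0\})$ containing $0$ is $c_j\lambda^jt^{dj}$. This is Lipschitz in $t\le T$, so
$$\mathbb P\big(\mathcal P_\lambda\in\mathcal T(u,\delta,R)\big)\le CR^d\delta.\tag{8}$$
It follows that $\gamma_R$ is continuous on $\Delta$.

## 3. Estimating the gap

Put
$$a_R^\pm(\lambda,u)=\mathbb ED_R^\pm(u,\mathcal P_\lambda),\qquad a=\lim_{R\to\infty}a_R^+,\qquad\phi(\lambda,u)=\int_0^\lambda a(w,u)\,dw.$$
The functions $a_R^\pm$ are continuous in $\lambda$, and $0\le a_R^-\le a\le a_R^+\le C$. Dilating space gives
$$a(\lambda,\tau u)=a(\tau^d\lambda,u),\qquad\phi(\lambda,\tau u)=\tau^{-d}\phi(\tau^d\lambda,u).\tag{9}$$

**Lemma 4.**

(i) For some constant $C_0$, the functions $C_0\lambda-a_R^\pm(\lambda)$ and $C_0\lambda-a(\lambda)$ are nondecreasing on $[0,\Lambda]$.

(ii) $\int_0^\Lambda(a_R^+-a_R^-)\,d\lambda\le C/R$.

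(iii) $\phi(\lambda)=\lim_{L\to\infty}|B_L|^{-1}\mathbb E\rho(\mathcal P_\lambda\cap B_L)$.

*Proof.* (i) Couple $\mathcal P_\lambda\subset\mathcal P_{\lambda'}$. If no added point lies in $B_\ell$, then $W$ is unchanged and $V$ grows, so $D_R^\pm$ cannot increase. The expectation of $N(\mathcal P_{\lambda'})$ on the complementary event is at most $C(\lambda'-\lambda)$, by the Mecke formula.

(ii) Let $B=B_{R/2}$ and
$$G(X)=\dim\big(V(X\cap B)\cap O_B\big)=\dim V(X\cap B)-\dim\big(V(X\cap B)\bmod O_B\big).$$
A vector in this intersection is a combination of simplices of $K_T(X\cap(B\setminus B^\circ))$ of dimension at most $k$. Hence $0\le\mathbb EG(\mathcal P_\lambda)\le CR^{d-1}$.

Adding a point $x$ never decreases $G$. If $x\in B^\circ$, the increase is the free cost of $x$ minus its wired cost, both computed in the cube $B$. Since $B\subset x+B_R$, (5) shows that this is at least $(D_R^+-D_R^-)(X-x)$. By (3),
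$$\frac d{d\lambda}\mathbb EG(\mathcal P_\lambda)\ge(R/2)^d(a_R^+-a_R^-)(\lambda).$$
Integrate over $[0,\Lambda]$.

(iii) Apply (3) to $\rho$ on $B_L$. The integrand is bounded, and lies in $[a_R^-,a_R^+]$ when $x\in B_{L-R}$. Integrate in $\lambda$, let $L\to\infty$, and then let $R\to\infty$ using (ii). ∎

For $0<\lambda\le\Lambda/2$ and $0<\eta\le1/2$, put $h=\eta\lambda$ and
$$\kappa_\eta\phi(\lambda)=\frac{2\phi(\lambda)-\phi(\lambda+h)-\phi(\lambda-h)}h=\frac1h\int_0^h\big(a(\lambda-w)-a(\lambda+w)\big)dw.$$
Let $\zeta_u$ be the Stieltjes measure of $C_0\lambda-a(\lambda,u)$ on $(0,\Lambda)$. Its mass is at most $C$. By Lemma 4(i),
$$-C\eta\le\kappa_\eta\phi(\lambda,u)\le\zeta_u\big([(1-\eta)\lambda,(1+\eta)\lambda]\big).\tag{10}$$
By (9), $\kappa_\eta\phi(\lambda,\tau u)=\kappa_\eta\phi(\tau^d\lambda,u)$.

**Lemma 5.** With $\eta=R^{-1/3}$ and $0<\lambda\le\Lambda/2$,
$$\mathbb E\Gamma_R(u,\mathcal P_\lambda)\le C\eta+\sum_{i=1}^3\kappa_\eta\phi_i(\lambda,u).$$

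*Proof.* If $\lambda\le\eta$, use (7) and (10). Otherwise $1/(Rh)\le\eta$, and Lemma 4(i),(ii) give
$$a_R^+(\lambda)\le\frac1h\int_{\lambda-h}^\lambda a_R^++Ch\le\frac{\phi(\lambda)-\phi(\lambda-h)}h+C\eta,$$
$$a_R^-(\lambda)\ge\frac1h\int_\lambda^{\lambda+h}a_R^--Ch\ge\frac{\phi(\lambda+h)-\phi(\lambda)}h-C\eta.$$
Subtract, and sum over $i$. ∎

Let $b=\phi_1-\phi_2-\phi_3$. By (4) and Lemma 4(iii), this is the limiting persistent Betti number per unit volume. The next lemma adapts an idea of [AKN]: large clusters contribute little to the *number* of clusters.

**Lemma 6.** In the cases of Theorem 1(a), $|\kappa_\eta b(\lambda,u)|\le C\eta\log(1/\eta)$ whenever $\eta\le\lambda\le\Lambda/2$.

*Proof.* **Step 1: $\beta^u$ counts components.** We claim that $\beta^u(X)$ is the number of bounded components of a set $A$ that meet a subset $A'\subset A$.

For $k=0$, take $A=A'$ to be the union of the closed balls of radius $s$ centred on $X$.

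In the other cases $k=d-1$. For Čech, let $U_t$ be the union of the closed balls of radius $t$. The persistent nerve lemma [CO] identifies $H_k(K_t)$ with $H_k(U_t)$, compatibly with inclusions. For planar Rips, let $U_t$ be the union of the convex hulls of the simplices of $K_t$. By [CSEG], the natural map $K_t\to U_t$ induces isomorphisms on $\pi_0$ and $\pi_1$, hence on $H_1$. It also commutes with inclusions.

Alexander duality identifies $H_{d-1}(U_t)$ with the locally constant functions on $U_t^c$ that vanish on the unbounded component. Inclusion corresponds to restriction of functions. The claim follows with $A=U_r^c$ and $A'=U_s^c$.

**Step 2: decomposition by size.** Take $X=\mathcal P_\lambda\cap B_L$, and tile space by closed unit cubes $Q_z$. The sets $A\cap Q_z$ and $A'\cap Q_z$ are determined by the points within distance $\ell$ of $Q_z$. They are described by sign conditions on polynomials of degree at most two, and the number of these polynomials is polynomial in the number of such points.

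Call the components of $A\cap Q_z$ *pieces*, and let $M_z$ be their number. A set described by $p$ polynomials of degree at most two has at most $Cp^d$ components [PR]. So all moments of $M_z$ are bounded uniformly.

Join two pieces when they intersect. The pieces are connected, closed in $A$, and locally finite. Hence the components of this graph correspond to the components of $A$. Define the *size* of a component to be its number of pieces; it is finite exactly when the component is bounded.

Enumerate the pieces of each cube measurably. Put $F_{z,i,j}=1/m$ if the $i$-th piece of $Q_z$ exists, its component meets $A'$, and that component has size $m\in[2^j,2^{j+1})$. Otherwise put $F_{z,i,j}=0$. Then
$$\beta^u(X)=\sum_z\sum_{i\ge1}\sum_{j\ge0}F_{z,i,j},\qquad\|F_{z,i,j}\|_2\le2^{-j}\,\mathbb P(M_z\ge i)^{1/2}\le C2^{-j}i^{-2}.$$
Bounded components lie in $B_{L+\ell}$, so only $O(L^d)$ values of $z$ contribute.

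**Step 3: change of measure.** A breadth-first search through the pieces determines $F=F_{z,i,j}$ after inspecting $\mathcal P_\lambda$ in at most $v=\lceil C2^j\rceil$ unit cubes. Add dummy inspections so that exactly $v$ distinct cubes are inspected.

Each new cube is chosen using only the earlier ones. Their contents, translated to the unit cube, are therefore i.i.d. Poisson processes. Moreover $F$ is a function of these contents, and this function does not depend on $\lambda$.

If the inspected cubes contain $M$ points in total, the likelihood ratios for the intensities $(1\pm\eta)\lambda$ are $\mathcal L_\pm=(1\pm\eta)^Me^{\mp\eta\lambda v}$. With $y=\lambda v\eta^2$, we have $\mathbb E\mathcal L_\pm^2=e^y$ and $\mathbb E\mathcal L_+\mathcal L_-=e^{-y}$. Thus
$$\mathbb E(\mathcal L_++\mathcal L_--2)^2=4(\cosh y-1)\le4y^2\qquad(y\le1).$$
Use Cauchy–Schwarz when $y\le1$, and bound the three expectations separately otherwise. This gives
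$$\big|\mathbb E_{(1+\eta)\lambda}F+\mathbb E_{(1-\eta)\lambda}F-2\mathbb E_\lambda F\big|\le Ci^{-2}\min(2^{-j},\lambda\eta^2).$$
Since $\lambda\eta^2\ge\eta^3$, the sum over $i,j$ is at most $C\lambda\eta^2\log(1/\eta)$. Sum over $z$, divide by $\eta\lambda|B_L|$, and let $L\to\infty$. ∎

**Proposition 7.** In the cases of Theorem 1(a) and (b), $\sup_\Delta\gamma_R\le CR^{-c}$. In general, for every $\varepsilon>0$ there is a compact $S\subset\Delta$ with $\operatorname{area}(\Delta\setminus S)<\varepsilon$ and $\sup_S\gamma_R\le C_\varepsilon R^{-1/6}$.

*Proof.* Let $\eta=R^{-1/3}$.

*Case (a).* By (7), it suffices to treat $\lambda\ge\eta$. On the diagonal $u=(t,t)$, the rank $\rho_1$ counts $k$-simplices. There $\phi_1$ is a polynomial in $\lambda$, and $|\kappa_\eta\phi_1|\le C\eta$.

Lemma 6 then gives $\kappa_\eta\phi_2+\kappa_\eta\phi_3\le C\sqrt\eta$ on the diagonal. By the lower bound in (10), each summand is at most $C\sqrt\eta$. Since $\phi_2$ does not depend on $r$ and $\phi_3$ does not depend on $s$, these two bounds hold throughout $\Delta$.

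Lemma 6 now gives the same bound for $\phi_1=b+\phi_2+\phi_3$. Apply Lemma 5.

*Case (b).* By (10), Fubini's theorem and (H2),
$$\int\kappa_\eta\phi(\lambda,u)\,\mu(d\lambda)\le\int\mu\big([w-\Lambda\eta,w+\Lambda\eta]\big)\,\zeta_u(dw)\le C\eta^\alpha.$$
Apply Lemma 5.

*General case.* Write $u=\tau u_0$ with $u_0=(r,T)$ and $0<\tau\le1$. For $w,\lambda>0$, the set of $\tau\in(0,1]$ with $(1-\eta)\tau^d\lambda\le w\le(1+\eta)\tau^d\lambda$ has length at most $2\eta$. Scaling, (10) and Fubini's theorem give
$$\int_0^1\max\{0,\kappa_\eta\phi(\lambda,\tau u_0)\}\,d\tau\le C\eta.$$
Hence $\int_\Delta\gamma_R(u)\,du\le CR^{-1/3}$ by Lemma 5.

Let $S$ be the set where $\gamma_R\le MR^{-1/6}$ for all $R=2^jR_0$, $j\ge0$. It is compact. By Markov's inequality its complement has area at most $C/M$. Monotonicity of $\gamma_R$ in $R$ handles the other values of $R$. ∎

## 4. Tightness

For $x\in\mathcal X_n$, put
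$$g_x(u)=\beta^u(\mathcal X_n)-\beta^u(\mathcal X_n\setminus x)=(D_1-D_2-D_3)(u,\mathcal X_n^x),\qquad N_x=N(\mathcal X_n^x).$$
Then $-2N_x\le g_x\le N_x$. Let $e_n=(n^{-1}+\omega(n^{-1/d}))^{1/2}$. We always have $e_n\to0$, and (H1) gives $e_n\le Cn^{-c}$.

**Lemma 8.** If $\psi(X)$ depends only on $X\cap B_R$ and $|\psi|\le N^2$, then
$$\mathbb E\Big|\frac1n\sum_{x\in\mathcal X_n}\psi(\mathcal X_n^x)-\int\mathbb E\psi(\mathcal P_\lambda)\,\mu(d\lambda)\Big|\le CR^Ce_n.$$

*Proof.* Deleting a point $x$ changes the sum by at most $C(1+|\mathcal X_n\cap(x+B_{2R})|)^{2k+3}$. By (1) and (2), the normalized sum has variance at most $CR^C/n$.

By (1), its mean is $\int f(y)\,\mathbb E\psi(\mathcal X_n'-n^{1/d}y)\,dy$. By Le Cam's Poisson approximation and the standard coupling of Poisson processes, the restrictions to $B_R$ of $\mathcal X_n'-n^{1/d}y$ and $\mathcal P_{f(y)}$ are at total variation distance at most
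$$\frac{CR^{2d}}n+\int_{B_R}|f(y+n^{-1/d}z)-f(y)|\,dz.$$
Since $\omega$ is subadditive, the integral of this bound against $f(y)\,dy$ is at most $CR^{2d}e_n^2$. The second moments of $\psi$ are bounded, so Cauchy–Schwarz finishes the proof. ∎

Define the empirical squared oscillation
$$\Omega_n(u,\delta)=\frac1n\sum_{x\in\mathcal X_n}\ \sup_{v\in\Delta,\ |v-u|\le\delta}|g_x(v)-g_x(u)|^2.$$

**Lemma 9.** For finite $S'\subset\Delta$ and $R\ge R_0$,
$$\mathbb E\max_{u\in S'}\Omega_n(u,\delta)\le C\Big(\max_{S'}\gamma_R+R^d\delta\Big)^{1/2}+C|S'|R^Ce_n.$$

*Proof.* Let $\psi_u$ be $N^2$ times the indicator of $\{\Gamma_R(u)\ne0\}\cup\mathcal T(u,\delta,R)$. If $\psi_u(X)=0$, then (6) gives $D_i(v,X)=D_i(u,X)$ for all $i$ and all $|v-u|\le\delta$. Therefore
$$\Omega_n(u,\delta)\le\frac9n\sum_x\psi_u(\mathcal X_n^x).$$
Since $\Gamma_R$ is a nonnegative integer, (8) and Cauchy–Schwarz give
$$\int\mathbb E\psi_u(\mathcal P_\lambda)\,\mu(d\lambda)\le C(\gamma_R(u)+R^d\delta)^{1/2}.$$
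Apply Lemma 8 and add the errors over $u\in S'$. ∎

Given $\mathcal X_n$, attach to its points independent fair signs $\varepsilon_x$ and independent Bernoulli($\theta$) variables $\xi_x$. Put
$$\Xi_\theta(u)=\frac1{\sqrt n}\sum_x\varepsilon_x\xi_xg_x(u),\qquad\Sigma=\frac1n\sum_x\xi_xN_x^2.$$
By (1), $\mathbb E\Sigma\le C\theta$. The next lemma transfers the interpolation argument of [IHV] from the discrete cube to point samples.

**Lemma 10 (symmetrization).** Let $\|g\|=\sup\{|g(u)-g(v)|:u,v\in S,\ |u-v|\le\delta\}$ for a compact $S\subset\Delta$. Then
$$\mathbb E\|Z_n\|\le8\int_0^{1/2}\mathbb E\|\Xi_\theta\|\,\frac{d\theta}\theta.$$

*Proof.* Let $X,X'$ be independent copies of $\mathcal X_n$. Form $X_\theta$ by independent choices, as follows.

* For binomial input, take the $i$-th point from $X$ with probability $\theta$, and otherwise from $X'$.
* For Poisson input, keep each point of $X$ with probability $\theta$ and each point of $X'$ with probability $1-\theta$.

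Mark $x\in X_\theta$ by $\xi_x=1$ if it came from $X$, and by $\xi_x=0$ otherwise. In both cases $X_\theta$ has the law of $\mathcal X_n$, and given $X_\theta$ the marks are i.i.d. Bernoulli($\theta$).

For each $u$, the function $p(\theta)=\mathbb E[\beta^u(X_\theta)\mid X,X']$ is a polynomial with $p(1)=\beta^u(X)$ and $p(0)=\beta^u(X')$. Differentiating the probability of each choice in turn gives
$$p'(\theta)=\mathbb E\Big[\sum_{x\in X_\theta}\Big(\frac{\xi_x}\theta-\frac{1-\xi_x}{1-\theta}\Big)\big(\beta^u(X_\theta)-\beta^u(X_\theta\setminus x)\big)\ \Big|\ X,X'\Big].$$
The coefficient equals $(\xi_x-\theta)/(\theta(1-\theta))$. By Jensen's inequality,
$$\sqrt n\,\mathbb E\|Z_n\|\le\mathbb E\|\beta(X)-\beta(X')\|\le\int_0^1\mathbb E\Big\|\sum_{x\in\mathcal X_n}(\xi_x-\theta)g_x\Big\|\frac{d\theta}{\theta(1-\theta)}.$$
The integrand is invariant under $\theta\mapsto1-\theta$. Given $\mathcal X_n$, the summands are independent and centred. Ordinary symmetrization therefore bounds the expectation by $2\sqrt n\,\mathbb E\|\Xi_\theta\|$. ∎

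**Proposition 11.** Assume (H1). If $S\subset\Delta$ is compact and $\sup_S\gamma_R\le CR^{-c}$, then
$$\lim_{\delta\to0}\limsup_{n\to\infty}\ \mathbb E\sup_{u,v\in S,\ |u-v|\le\delta}|Z_n(u)-Z_n(v)|=0.\tag{11}$$

*Proof.* Choose $2^{-j}$-nets $S_j\subset S$ with $|S_j|\le C4^j$, and nearest-point maps $\pi_j:S\to S_j$. Put $\Omega^{(j)}=\max_{u\in S_j}\Omega_n(u,2^{2-j})$.

Lemma 9 with $R=R_02^{j/(2d)}$ gives $\mathbb E\Omega^{(j)}\le C2^{-cj}+C2^{Cj}n^{-c}$. So, for a sufficiently small constant $c_0>0$,
$$\mathbb E\Omega^{(j)}\le C2^{-cj}\qquad\text{for all }j\le J:=\lfloor c_0\log n\rfloor.$$

Condition on $\mathcal X_n$ and the $\xi_x$. If $u\in S_j$ and $|v-u|\le2^{2-j}$, then $\Xi_\theta(v)-\Xi_\theta(u)$ is a Rademacher sum with variance at most
$$\min(\Omega^{(j)},9\Sigma)\le3(\Omega^{(j)}\Sigma)^{1/2}.$$
Call such a sum a *link of level $j$*.

Let $1\le m\le J$, and let $u,v\in S$ satisfy $|u-v|\le2^{-m}$. Decompose $\Xi_\theta(u)-\Xi_\theta(v)$ along the chain
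$$u,\ \pi_Ju,\ \dots,\ \pi_mu,\ \pi_mv,\ \dots,\ \pi_Jv,\ v.$$
This uses at most three links of each level $j\in[m,J]$. As $u,v$ vary, at most $C16^j$ links of level $j$ between net points occur.

For the two end links we use polynomial discrimination, as in [WKR]. The vector $(g_x(u))_x$ is determined by the $k$-simplices of $K_r(\mathcal X_n)$ and the $(k+1)$-simplices of $K_s(\mathcal X_n)$. It therefore takes at most $(\nu+1)^{2k+3}$ values. So at most $C4^J(\nu+1)^{2k+3}$ end links occur, all of level $J$.

The expected maximum absolute value of $M$ Rademacher sums of variance at most $\sigma^2$ is at most $\sigma\sqrt{2\log(2M)}$. Apply this at each level. Then take expectations, using Hölder's inequality with exponents $(2,4,4)$ and the bound $\mathbb E\log(\nu+1)\le CJ$. With $\delta=2^{-m}$ we obtain
$$\mathbb E\|\Xi_\theta\|\le C\sum_{j=m}^J\sqrt j\,(\mathbb E\Omega^{(j)})^{1/4}(\mathbb E\Sigma)^{1/4}\le C\theta^{1/4}2^{-cm}.$$
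Since $\theta^{-3/4}$ is integrable at $0$, Lemma 10 gives (11). ∎

For Betti curves, no rate is needed.

**Proposition 12.** Theorem 2(a) holds. Moreover, if $S\subset[0,T]$ is compact and $\gamma_R(t)\to0$ for each $t\in S$, then (11) holds for the Betti curve on $S$.

*Proof.* Condition on $\mathcal X_n$ and the $\xi_x$. The process $\Xi_\theta(t)$ is subgaussian for the pseudometric $\varrho$ given by
$$\varrho(s,t)^2=\frac1n\sum_x\xi_x(g_x(t)-g_x(s))^2.$$
Let $\Psi(t)=\frac6n\sum_x\xi_xN_x\operatorname{TV}(g_x;[0,t])$. By Lemma 3, $0\le\Psi\le36\Sigma$ and $\varrho(s,t)^2\le|\Psi(t)-\Psi(s)|$. Thus $[0,T]$ is covered by at most $1+36\Sigma/y^2$ sets of $\varrho$-diameter at most $y$.

It follows that the class of increments has covering numbers at most $(1+C\Sigma/y^2)^2$. Let $w$ be the supremum of $\varrho(s,t)$ over $s,t\in S$ with $|s-t|\le\delta$, so that $w\le6\sqrt\Sigma$. Dudley's entropy bound gives
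$$\mathbb E_\varepsilon\|\Xi_\theta\|\le C\int_0^w\sqrt{\log(2+\Sigma/y^2)}\,dy\le C(\Sigma w^2)^{1/4}.\tag{12}$$

Taking $S=[0,T]$ and $\delta=T$ gives $\mathbb E\|\Xi_\theta\|\le C\sqrt\theta$. Lemma 10 and $\operatorname{Var}Z_n(0)\le C$ then prove Theorem 2(a).

For the second claim, let $S'$ be a finite $\delta$-net of $S$. Then $w^2\le4\max_{t\in S'}\Omega_n(t,2\delta)$. By (12) and Lemmas 9 and 10,
$$\limsup_n\mathbb E\|Z_n\|\le C\Big(\sup_S\gamma_R+R^d\delta\Big)^{1/8}.$$
The functions $\gamma_R$ are continuous and decrease in $R$, so $\sup_S\gamma_R\to0$ by Dini's theorem. Let $\delta\to0$ and then $R\to\infty$. ∎

## 5. Finite-dimensional distributions

This step uses the usual block approximation and de-Poissonization; compare [PY, Tr]. We give the proof because $f$ may have unbounded support.

**Proposition 13.** If $\gamma_R(u_j)\to0$ for $j=1,\dots,p$, then $(Z_n(u_j))_{j\le p}$ converges to a centred Gaussian vector.

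*Proof.* By the Cramér–Wold device, it suffices to treat a fixed linear combination $H$ of the $\beta^{u_j}$.

**Blocks.** Tile space by half-open cubes $Q$ of side $L$, and put $H_L(X)=\sum_QH(X\cap Q)$. Let $\bar f_n$ be obtained by averaging $f$ over the cubes $n^{-1/d}Q$. Then $\|\bar f_n-f\|_1\to0$. In particular, the probability that $n^{1/d}Y+B_R$ meets two cubes has upper limit at most $CR/L$.

Deleting $x$ changes $H$ and $H_L$ by at most $CN_x$. By (6), the two changes agree if $x+B_R$ lies in one cube and $\Gamma_R(u_j,\mathcal X_n^x)=0$ for all $j$. By (1), (2) and Lemma 8,
$$\limsup_n\frac1n\operatorname{Var}(H-H_L)(\mathcal X_n)\le C\sum_j\gamma_R(u_j)^{1/2}+\frac{CR}L.$$
With $R=\sqrt L$, the right side tends to zero as $L\to\infty$. Also $\operatorname{Var}H_L(\mathcal X_n)\le Cn$ uniformly in $L$.

It therefore suffices to prove a central limit theorem for each fixed $L$. Indeed, the limiting variances are bounded, so they converge along a subsequence of $L$, and we may compare characteristic functions along it. From now on constants may depend on $L$.

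**Poisson input.** Let $\Phi(\iota)$ be a translation-invariant functional of an intensity function $0\le\iota\le\Lambda$ on a cube of side $L$. Suppose that $\Phi$ is Lipschitz in $L^1$ and $\Phi(0)=0$. Replacing $f$ by $\bar f_n$ shows that
$$\frac1n\sum_Q\Phi\big(f(n^{-1/d}\cdot)|_Q\big)\longrightarrow L^{-d}\int\Phi(f(y))\,dy,\tag{13}$$
where on the right $f(y)$ is read as a constant intensity.

If $|q(X)|\le C|X|^C$, then coupling and the Mecke formula show that the mean, variance and third absolute moment of $q$ on a Poisson process are Lipschitz in $\iota$ and vanish at $\iota=0$.

Take $q(X)=H(X)-z|X|$ for any real $z$. The variables $q(\mathcal X_n\cap Q)$ are independent. By (13), the sum of their variances divided by $n$ converges, and their third absolute moments sum to $O(n)$. Lyapunov's theorem gives a central limit theorem at scale $\sqrt n$ for $H_L(\mathcal X_n)-z\nu$, possibly with zero variance. The case $z=0$ settles Poisson input.

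**Binomial input.** Put $G_m=H_L(n^{1/d}\{Y_1,\dots,Y_m\})$. We claim that there is $z\in\mathbb R$ such that, for every $M$ and uniformly in $|m-n|\le M\sqrt n$,
$$\mathbb E(G_{m+1}-G_m)\to z,\qquad\operatorname{Var}(G_m-G_n)=o(n).$$

For the first claim, condition on $Y_{m+1}$. Replace the other points in its cube by a Poisson process of intensity $f(n^{-1/d}\cdot)$. This costs $O(n^{-1/2})$ in total variation, hence $o(1)$ in expectation. Then apply (13) to
$$\Phi(\iota)=\int_Q\iota(x)\,\mathbb E[H(\mathcal P_\iota\cup x)-H(\mathcal P_\iota)]\,dx.$$

For the second claim, use the Efron–Stein inequality. Each of the $|m-n|$ points not shared by the two samples contributes $O(1)$. Deleting a shared point changes $G_m-G_n$ only if its cube contains an unshared point. This has probability $O(n^{-1/2})$, so each shared point contributes $O(n^{-1/4})$.

Conditioning on an independent Poisson($n$) variable $\nu$ now gives
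$$G_\nu-G_n-z(\nu-n)=o_{\mathbb P}(\sqrt n).$$
By the Poisson case, $(G_n-\mathbb EG_\nu)/\sqrt n$ has a centred normal limit. It is tight with bounded variance, so it is bounded in $L^2$, and its mean tends to zero. We may therefore centre at $\mathbb EG_n$. ∎

## 6. Proofs of the theorems

Gaussian finite-dimensional limits together with (11) imply the FCLT [VW, §1.5]. Thus **Theorem 1** follows from Propositions 7, 11 and 13. **Theorem 2(a)** is part of Proposition 12.

### Proof of Theorem 2(b)

Write $b(\lambda)=b(\lambda,(1,1))$. Since $\Lambda$ was arbitrary, $b$ is defined and locally Lipschitz on $[0,\infty)$, with $b(0)=0$.

**The limiting curve.** For $H=\beta^t$, (4) bounds $|H-H_L|$ by a constant times the number of active simplices meeting two cubes. This number has mean at most $Cn/L+o(n)$. For Poisson input, (13), Lemma 4(iii), dominated convergence and (9) now give
$$\bar\beta(t)=t^{-d}\int b(t^df(y))\,dy\qquad(t>0).$$
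The means for the two inputs differ by $O(\sqrt n)$, by the bound on add-one costs. The case $t=0$ is trivial.

On the diagonal $\phi_1$ is a polynomial in $\lambda$. So Lemma 4(i) shows that, on bounded intervals, $b$ is a convex function plus a polynomial. The jump $\mathsf j=b'_+-b'_-$ is therefore nonnegative, and it vanishes outside a countable set $\mathcal D$. By dominated convergence,
$$\bar\beta'_+(t)-\bar\beta'_-(t)=\frac dt\int\mathsf j(t^d\lambda)\,\mu(d\lambda).\tag{14}$$
Thus $t\in\mathcal E$ exactly when $t^d\lambda\in\mathcal D$ for some atom $\lambda$ of $\mu$. In particular, $\mathcal E$ is at most countable.

**Sufficiency.** As $\eta\to0$, we have $\sum_i\kappa_\eta\phi_i(\lambda,t)\to\mathsf j(t^d\lambda)$. Lemma 5 and dominated convergence give $\gamma_R(t)\to0$ for every $t>0$ outside $\mathcal E$. Also $\gamma_R(0)=0$. Apply Propositions 12 and 13.

**Necessity.** Take Poisson input. The Mecke formula gives $\operatorname{Cov}(\beta^t(\mathcal X_n),\nu)=\mathbb E\sum_xg_x(t)$. For $t>0$ outside $\mathcal E$, apply Lemma 8 to the two bounds in (6) and let $R\to\infty$. This gives
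$$\mathbb E\Big[Z_n(t)\,\frac{\nu-n}{\sqrt n}\Big]\longrightarrow\Theta(t):=\int b'(t^d\lambda)\,\mu(d\lambda).$$
By (14), the left and right limits of $\Theta$ differ at any $t_0\in\mathcal E$.

Suppose that the FCLT holds near $t_0$, with limit $Z$. By (2), the $Z_n(t)$ are bounded in $L^2$, so their increments have convergent moments of order $3/2$. Also $(\nu-n)/\sqrt n$ is bounded in $L^3$. Hölder's inequality yields
$$|\Theta(t)-\Theta(s)|\le C\|Z(t)-Z(s)\|_{3/2}\qquad(s,t\notin\mathcal E).$$
Since $Z$ is a continuous Gaussian process, the right side tends to zero as $s\uparrow t_0$ and $t\downarrow t_0$. This is a contradiction. ∎

### Proof of Theorem 2(c)

If $\mu$ has no atoms, use (14). In the other cases we show that $\mathsf j\equiv0$.

For $k=0$, and for Čech with $k=d-1$, Lemma 6 gives $\mathsf j=-\lim_{\eta\to0}\kappa_\eta b=0$.

For Čech in $\mathbb R^3$, homology vanishes in degrees at least $3$. So the Betti numbers satisfy $\beta_1=\beta_0+\beta_2-\chi$, where $\chi$ is the Euler characteristic. The add-one cost of $\chi$ depends only on $X\cap B_\ell$ and has absolute value at most $2^{|X\cap B_\ell|}$. By (3), the limiting density of $\chi$ is $C^1$ in $\lambda$. This settles the remaining degree $k=1$.

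For $d=2$ we use a version of the Aizenman–Wehr argument [AW]. Fix $\lambda>0$ and $u=(1,1)$. Let $\Gamma_\infty=\lim_R\Gamma_R$ and $\gamma=\mathbb E_\lambda\Gamma_\infty$.

For fixed $\tau>0$, the likelihood ratio of $\mathcal P_{\lambda+\tau/R}$ with respect to $\mathcal P_\lambda$ on $B_R$ has second moment $e^{4\tau^2/\lambda}$. Hence, for $R_0\le R'\le R$,
$$0\le\mathbb E_{\lambda+\tau/R}(\Gamma_{R'}-\Gamma_R)\le e^{2\tau^2/\lambda}\big(\mathbb E_\lambda(\Gamma_{R'}-\Gamma_\infty)^2\big)^{1/2}.$$
Letting $R\to\infty$ and then $R'\to\infty$ shows that $\mathbb E_{\lambda+\tau/R}\Gamma_R\to\gamma$ for every $\tau>0$.

On the other hand, Lemma 4(ii) with $\Lambda\ge\lambda+1$ gives
$$\int_0^R\mathbb E_{\lambda+\tau/R}\Gamma_R\,d\tau\le C.$$
Fatou's lemma forces $\gamma=0$. Each $a_i$ lies between the continuous functions $a_{i,R}^\pm$, whose difference at $\lambda$ tends to zero. So each $a_i$ is continuous at $\lambda$, and $\mathsf j(\lambda)=0$. ∎
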